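\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\p}{\mathfrak p}
\newcommand{\dd}{{\rm d}}
\newcommand{\ad}{\operatorname{ad}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Vanishing of the Geometric and Maslov Index]
{Vanishing of the Geometric and Maslov Index in semi-Riemannian Geometry:
Counterexamples to the Cartan--Hadamard Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
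We ask whether the topology of a semi-Riemannian manifold forces its geodesics to
have conjugate points, and we show that it does not, even if the manifold is closed
and geodesically complete. For every compact connected Lie group $K$ of dimension
$n$, the manifold $K\times T^n$ has a complete metric without conjugate points,
and so does $S^n\times T^{n+2}$. Thus the Cartan--Hadamard theorem fails for closed
complete manifolds in every signature $(p,q)$ with $p,q\ge2$, and its topological
conclusion fails when $p,q\ge3$. Complete open manifolds without conjugate points
realize the homotopy type of every closed manifold. Every finitely presented group,
the trivial one included, is the fundamental group of a closed complete manifold
that has poles and in which every geodesic has Maslov index zero. In the last part
of the paper we show that every closed manifold is a factor of a closed
(incomplete) Lorentzian manifold without conjugate points along causal geodesics.
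\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper grew out of the following question. Suppose that a closed
semi-Riemannian manifold $(\M,g)$ is geodesically complete, and that none of its
geodesics has a conjugate point. Must the universal covering of $\M$ be
contractible?

Recall that in Riemannian geometry the answer is affirmative. By the
Cartan--Hadamard theorem, if a complete manifold has a single \emph{pole}, that is,
a point $p$ at which $\exp_p$ is nowhere singular, then $\exp_p$ is a covering
map. This is the simplest instance of Morse theory. Given two non conjugate points,
the \emph{Morse inequalities} say that the number of geodesics that join them and
have exactly $j$ conjugate points is at least the $j$-th Betti number of the loop
space $\Omega\M$.

When $g$ is indefinite, the number of conjugate points along a geodesic, its
\emph{geometric index}, may be infinite and is unstable under perturbations. Helfer
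\cite{He} and Mercuri, Piccione and Tausk \cite{MPT} developed a stable
substitute, the \emph{Maslov index}, which was then identified with a relative
Morse index \cite{PT}. A main purpose of this index theory is to link geodesics
with topology. The link has been established in several globally hyperbolic
situations: for timelike geodesics by Uhlenbeck \cite{Uh}, and for all geodesics
in the presence of symmetries \cite{PT} or of convex slabs \cite{AM}. There are
also versions of the Cartan--Hadamard theorem. They assume global hyperbolicity
\cite[Chapter~11]{BEE}, pseudoconvexity and disprisonment \cite{BP}, or a
properness or path lifting property of the exponential map \cite{CF,CFH}.

Less is known about closed manifolds. Bavard and Mounoud \cite{BM} discovered that
there are non flat Lorentzian tori without conjugate points, and Mehidi \cite{Me}
found many more; these are of course aspherical. Restrictions on closed Lorentzian
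manifolds without null conjugate points are known when there is a timelike
conformal vector field \cite{GPR}. To our knowledge, no closed semi-Riemannian
manifold without conjugate points and with non contractible universal covering has
been exhibited before.

We prove that such manifolds exist and can be complete
(Theorem~\ref{thm:closed}). The simplest ones fit in one line. If $u\in S^n\subset
\R^{n+1}$, $y\in\R/\Z$ and $w\in T^{n+1}=\R^{n+1}/\Z^{n+1}$, then
\[
g=2\,\langle\,\dd u+u\,\dd y\,,\,\dd w\,\rangle
\]
is a complete metric without conjugate points on $S^n\times T^{n+2}$. The same
conclusion holds for $K\times T^{\dim K}$, where $K$ is any compact connected Lie
group. So the additional hypotheses in the results quoted above cannot be replaced,
in general signature, by compactness and completeness.

Three further theorems measure the extent of the phenomenon.
\begin{itemize}
\item Every closed manifold is homotopy equivalent to a complete open manifold
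without conjugate points, in which two points are joined by at most one geodesic
(Theorem~\ref{thm:open}). In the Riemannian case, a theorem of Serre \cite{Se}
would give infinitely many.
\item Every finitely presented group is the fundamental group of a closed complete
manifold with an open set of poles, all of whose geodesics have Maslov index zero
(Theorem~\ref{thm:groups}). In particular, the Cartan--Hadamard theorem in its form
with one pole and the Morse inequalities both fail on a closed, simply connected,
complete manifold.
\item There is a closed $3$-manifold $\Sigma$ such that, for every closed $N$, the
product $\Sigma\times N$ has a Lorentzian metric whose causal geodesics all have
geometric index zero (Theorem~\ref{thm:lorentz}).
\end{itemize}
We do not obtain a closed simply connected manifold in which \emph{every} point is
a pole. Our Lorentzian examples are incomplete, and the theorem about them says
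nothing on spacelike geodesics. These gaps are discussed in
Subsection~\ref{sub:final}.

Several of the tools are classical. We pass from affine connections to metrics by
the Riemann extensions of Patterson and Walker \cite{PW}. Pathologies of the
exponential map of a complete affine connection go back to Hicks \cite{Hi}, and
the case $n=1$ of the frame \eqref{eq:sphere} is essentially the rotating frame on
the torus used by Bates \cite{Ba}. The computation in Lemma~\ref{thm:triple} is the
one that gives the differential of the exponential map of a symmetric space
\cite[Chapter~IV]{Hg}. Subsection~\ref{sub:open} is modelled on the geometry of
Euclidean cones \cite[Chapter~II.3]{BH}. Incomplete Lorentzian quotients of the
group Sol, as in Section~\ref{sec:lorentz}, were studied by Guediri and Lafontaine
\cite{GL}. The main new observation is that a non compact group acting on a
compact manifold can provide a global frame whose flows never refocus, and that a
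global frame allows one to make the fibers of the Riemann extension compact.

The paper is organized as follows. In Section~\ref{sec:prelim} we reduce the
geometrical problem to a problem on affine connections. In
Section~\ref{sec:frames} we construct the frames, and in Section~\ref{sec:appl}
we prove the three theorems on complete manifolds. Section~\ref{sec:lorentz} treats
the Lorentzian case.

\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth and connected, and \emph{closed} means compact without
boundary. The curvature tensor of a connection is
$\Rc(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$. A prime denotes
covariant differentiation along a curve, and products of $1$-forms are symmetric
products.

\subsection{The geometrical problem}\label{sub:geom}

A semi-Riemannian manifold, or a manifold with a torsion free connection, is
\emph{without conjugate points} if all its points are poles. Equivalently, no non
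zero solution of the Jacobi equation $J''=\Rc(\gamma',J)\gamma'$ along a geodesic
$\gamma$ vanishes twice.

Let $\gamma:[a,b]\to\M$ be a geodesic of $(\M,g)$, with $m=\dim\M$. A parallel
trivialization of the entire tangent bundle along $\gamma$ turns $g$ into a constant
form $g_0$ on $\R^m$, and the Jacobi equation into a system $J''=R(t)J$ with $R(t)$
a $g_0$-symmetric operator. The spaces
\[
\ell(t)=\{(J(t),J'(t)):J''=RJ,\ J(a)=0\}
\]
are Lagrangian for the symplectic form
$\omega((x_1,x_2),(y_1,y_2))=g_0(x_1,y_2)-g_0(x_2,y_1)$. If $b$ is not conjugate
to $a$, the \emph{Maslov index} $\mu(\gamma)=\mu(g_0,R)$ is the intersection number
of $\ell|_{[a+\varepsilon,b]}$, for small $\varepsilon>0$, with the variety of
Lagrangians that are not transverse to $\{0\}\oplus\R^m$; see
\cite[Remark~2.3.5 and Definition~5.1.1]{MPT}. It vanishes if there are no
conjugate points. We need two more properties.
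\begin{itemize}
\item[(M1)] The index is invariant under linear changes of coordinates in $\R^m$,
and $\mu(-g_0,R)=-\mu(g_0,R)$. Indeed, replacing $\omega$ by $-\omega$ leaves
$\ell$ unchanged and reverses the transverse orientation of the variety
\cite[Proposition~3.2.10]{MPT}.
\item[(M2)] If $R_s$, $s\in[0,1]$, is a continuous family of $g_0$-symmetric
coefficients and $b$ is not conjugate to $a$ for any $s$, then $\mu(g_0,R_s)$ is
independent of $s$ \cite[Theorem~5.2.1]{MPT}.
\end{itemize}

\subsection{The affine problem}\label{sub:affine}

Let $B$ be an $n$-manifold with a torsion free connection $\nabla$, and let
$x:[a,b]\to B$ be a geodesic, possibly constant. The Jacobi operator acts on vector
fields along $x$, and its formal adjoint acts on covector fields:
\[
\Lc J=J''-\Rc(x',J)x',\qquad \Lc^*W=W''-W\big(\Rc(x',\cdot)x'\big).
\]

\begin{lem}\label{thm:adjoint}
If $\Lc^*W=0$ has a non zero solution vanishing at $a$ and $b$, then so does
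$\Lc J=0$.
\end{lem}

\begin{proof}
For solutions $J$ and $W$ of the two equations, $W(J')-W'(J)$ is constant. Let
$W\ne0$ vanish at $a$ and $b$. Then $W'(b)\ne0$, and $W'(b)(J(b))=0$ for all $J$ in
the $n$-dimensional space of solutions vanishing at $a$. So $J\mapsto J(b)$ is not
surjective on this space, and it has a kernel.
\end{proof}

A global frame $X_1,\dots,X_n$ of $B$ determines a torsion free connection by
$\nabla_{X_i}X_j=\frac12[X_i,X_j]$. Its geodesics are the integral curves of the
fields $X_k=\sum k_iX_i$, with $k\in\R^n$ constant. Hence it is complete if $B$ is
closed, and
\begin{equation}\label{eq:expframe}
\exp_x\big(X_k(x)\big)=\varphi_k^1(x),
\end{equation}
where $\varphi_k^t$ is the flow of $X_k$. We say that a frame is without conjugate
points if its connection is. If $\theta^1,\dots,\theta^n$ is the dual coframe, then
each $\theta^a(x')$ is constant along geodesics. In local coordinates, with the
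summation convention, this says that
\begin{equation}\label{eq:killing}
\partial_i\theta^a_j\,\dd x^i\dd x^j=\theta^a_l\,\Gamma^l_{ij}\,\dd x^i\dd x^j .
\end{equation}

\subsection{Relations between the geometrical and the affine problem}
\label{sub:relations}

\begin{defn}\label{thm:ext}
An \emph{extension} of $(B,\nabla)$ is a semi-Riemannian manifold $(\M,g)$, fibered
over $B$, of one of the following two types.
\begin{itemize}
\item[(a)] $\M=T^*B$, and $g$ is the Riemann extension \cite{PW}, whose quadratic
form on the velocity of a curve $(x(t),w(t))$ is $2\,w'(x')$.
\item[(b)] $\nabla$ is the connection of a global frame, $\M\to B$ is a principal
$T^n$-bundle with connection form $(\eta_1,\dots,\eta_n)$, and
$g=2\sum_a\theta^a\eta_a$.
\end{itemize}
\end{defn}

In both cases the vertical distribution $\mathcal V$ is totally isotropic, $g$ has
signature $(n,n)$, and $g$ identifies $\mathcal V$ with the pull-back of $T^*B$.
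Over a coordinate chart of $B$, the metric has the form
\begin{equation}\label{eq:local}
g=2\,\dd x^i\dd w_i+\big(\Phi_{ij}(x)-2\,w_l\,\Gamma^l_{ij}(x)\big)\,\dd x^i\dd x^j .
\end{equation}
In case (a) this holds with $\Phi=0$. In case (b), trivialize the bundle, pass to
the universal covering of the fiber, and write $\eta_a=\dd y_a+A_a$. By
\eqref{eq:killing}, the substitution $w=\sum y_a\theta^a$ gives \eqref{eq:local}
with $\Phi=2\sum\theta^aA_a$.

\begin{prop}\label{thm:lift}
Let $(\M,g)$ be an extension of $(B,\nabla)$.
\begin{enumerate}
\item Geodesics of $g$ project onto geodesics of $\nabla$. If $\nabla$ is complete,
so is $g$.
\item Every point of $\M$ lying over a pole of $\nabla$ is a pole of $g$.
\item In case {\rm(a)}, if all the exponential maps of $\nabla$ are injective local
diffeomorphisms, then two points of $\M$ are joined by at most one geodesic
$[0,1]\to\M$.
\end{enumerate}
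\end{prop}

\begin{proof}
By \eqref{eq:local}, for a curve $\gamma=(x,w)$ we have
\[
\tfrac12\,g(\gamma',\gamma')=\frac{\dd}{\dd t}\big[w(x')\big]-w(\nabla_{x'}x')
+\tfrac12\,\Phi(x',x').
\]
Varying $w$ in the energy functional gives $\nabla_{x'}x'=0$. Once this holds, a
variation $J$ of $x$, with the components $w_i$ fixed, changes $\nabla_{x'}x'$ by
$\Lc J$. So the geodesic equations are
\begin{equation}\label{eq:geod}
\nabla_{x'}x'=0,\qquad \Lc^*w=f,
\end{equation}
where $f$ depends only on the curve $x$ and on $\Phi$. The second equation is
linear in $w$. It can therefore be solved, one chart at a time, as long as $x$ is
defined. This proves (1).

Linearizing \eqref{eq:geod}, we see that a Jacobi field along $\gamma$ projects
onto a solution of $\Lc J=0$, and that the vertical Jacobi fields are precisely the
solutions of $\Lc^*W=0$. Suppose that $x(a)$ is a pole, and take a Jacobi field
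along $\gamma$ vanishing at $a$ and $b$. Its projection is zero, so it is vertical,
and then it is zero by Lemma~\ref{thm:adjoint}. This proves (2).

For (3), two geodesics with the same endpoints have the same projection. Their
difference is then a solution of $\Lc^*W=0$ vanishing at $0$ and $1$, and
Lemma~\ref{thm:adjoint} applies again.
\end{proof}

\subsection{The Maslov index of an extension}\label{sub:maslov}

An extension may well have conjugate points, but their contributions to the Maslov
index always cancel.

\begin{prop}\label{thm:maslov}
In an extension, every geodesic with non conjugate endpoints has Maslov index zero.
\end{prop}

\begin{proof}
The first equation in \eqref{eq:geod} does not involve $w'$. So the Christoffel
symbols of $g$ with upper index along the base and a lower index along the fiber
vanish, which means that $\mathcal V$ is parallel. Every vertical vector along a
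geodesic $\gamma$ is the value of a vertical Jacobi field, and the second covariant
derivative of that field is vertical. Hence $\Rc(\gamma',\cdot)\gamma'$ preserves
$\mathcal V$.

Choose a parallel, totally isotropic complement of $\mathcal V$ along $\gamma$, and
dual parallel bases of the two summands. Since $R(t)$ is $g_0$-symmetric, we get
\[
g_0=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\qquad
R=R_1,\quad\text{where}\quad
R_s=\begin{pmatrix}A&0\\ sC&A^{\sf T}\end{pmatrix}
\]
and $C(t)$ is symmetric. For the system $J''=R_sJ$, $J(a)=0$, the map
$J'(a)\mapsto J(b)$ is block triangular, with diagonal blocks independent of $s$.
It is thus invertible for all $s$, and (M2) gives $\mu(\gamma)=\mu(g_0,R_0)$. The
linear map $\operatorname{diag}(I,-I)$ commutes with $R_0$ and carries $g_0$ to
$-g_0$. By (M1),
\[
\mu(g_0,R_0)=\mu(-g_0,R_0)=-\mu(g_0,R_0).\qedhere
\]
\end{proof}

\section{Frames without Conjugate Points}\label{sec:frames}

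The obvious frame on a compact semisimple Lie group, the left invariant one, has
conjugate points: its flows rotate one another. We use instead flows of hyperbolic
type.

\subsection{Frames defined by Lie triple systems}\label{sub:triple}

Let a Lie group $G$ of matrices act on the left on a manifold $B$. For $k$ in its
Lie algebra $\mathfrak g$, put $X_k(x)=\frac{\dd}{\dd t}\big|_{t=0}e^{tk}x$.

\begin{lem}\label{thm:triple}
Let $\p\subset\mathfrak g$ be a real subspace such that:
\begin{enumerate}
\item $[\p,[\p,\p]]\subset\p$;
\item the elements of $\p$ are Hermitian matrices;
\item for every $x\in B$, the map $k\mapsto X_k(x)$ is an isomorphism
$\p\to T_xB$.
\end{enumerate}
Then the frame of $B$ given by a basis of $\p$ is complete and has no conjugate
points.
\end{lem}

\begin{proof}
The flow of $X_k$ is the action of $e^{tk}$, so it is complete. By
\eqref{eq:expframe}, we must show that the map $E(k)=e^kx$ is a local
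diffeomorphism $\p\to B$ for every $x$. For $k,\delta\in\p$,
\[
\frac{\dd}{\dd s}\Big|_{s=0}e^{k+s\delta}
=\int_0^1e^{(1-r)k}\,\delta\,e^{rk}\,\dd r
=e^{k/2}\,(S_k\delta)\,e^{k/2},
\]
where
\[
S_k=\int_{-1/2}^{1/2}e^{r\ad k}\,\dd r
=\sum_{j\ge0}\frac{(\ad k)^{2j}}{4^j\,(2j+1)!}.
\]
Only even powers of $\ad k$ occur, so $S_k$ preserves $\p$ by (1). By (2), $\ad k$
is self-adjoint for the Hilbert--Schmidt product on matrices; hence $S_k$ is
positive definite, and it restricts to an automorphism of $\p$. Now
\[
\dd E_k(\delta)=(e^{k/2})_*\Big[X_{S_k\delta}\big(e^{k/2}x\big)\Big].
\]
By (3), applied at the midpoint $e^{k/2}x$, this vanishes only if $S_k\delta=0$,
that is, only if $\delta=0$.
\end{proof}

\subsection{The light cone}\label{sub:cone}

Let $G$ be the identity component of the Lorentz group of $\R\times\R^{n+1}$,
$n\ge1$. It acts on the future light cone
\[
\mathcal C=\{e^y(1,u):u\in S^n,\ y\in\R\}\cong S^n\times\R .
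\]
Let $\p$ be the space of symmetric matrices in its Lie algebra. These are the
boosts $(a,\zeta)\mapsto(\langle k,\zeta\rangle,ak)$, which we identify with the
vectors $k\in\R^{n+1}$. In the coordinates $(u,y)$,
\begin{equation}\label{eq:sphere}
X_k(u,y)=\big(k-\langle k,u\rangle u,\ \langle k,u\rangle\big).
\end{equation}
The $\R^{n+1}$-valued form $\dd u+u\,\dd y$ takes the value $k$ on $X_k$. So
\eqref{eq:sphere} is a frame, and $\dd u+u\,\dd y$ is its dual coframe. It is
invariant under translations in $y$, and it descends to $S^n\times\R/\Z$.

\begin{prop}\label{thm:cone}
The exponential maps of the frame \eqref{eq:sphere} on $S^n\times\R$ are injective
local diffeomorphisms. A geodesic that starts over $u\in S^n$ never passes over
$-u$.
\end{prop}

\begin{proof}
A double bracket of symmetric matrices is symmetric, so Lemma~\ref{thm:triple}
applies and the exponential maps are local diffeomorphisms. The reflection
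$\rho(a,\zeta)=(a,-\zeta)$ anticommutes with $\p$. For $z\in\mathcal C$ and
$z_*=e^{k/2}z$ we thus have
\[
e^kz+\rho z=e^{k/2}(z_*+\rho z_*),
\]
and $z_*+\rho z_*$ is a positive multiple of $e_0=(1,0)$. Hence $e^kz+\rho z$ is a
positive multiple of
\[
e^{k/2}e_0=\Big(\cosh\tfrac{|k|}2,\ \tfrac{k}{|k|}\sinh\tfrac{|k|}2\Big),
\]
a unit timelike vector which determines $k$. This proves injectivity. Since the sum
is timelike, $e^kz$ is not a multiple of the null vector $\rho z$, which is the
last assertion.
\end{proof}

\subsection{Compact Lie groups}\label{sub:groups}

\begin{prop}\label{thm:K}
Every compact connected Lie group $K$ has a real analytic frame without conjugate
points.
\end{prop}

\begin{proof}
Realize $K$ as a group of unitary matrices, and let $G$ be its complexification.
Then $\mathfrak g=\mathfrak k\oplus\p$, where $\p=i\mathfrak k$ satisfies
conditions (1) and (2) of Lemma~\ref{thm:triple}. Let $\mathfrak t\subset
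\mathfrak k$ be the Lie algebra of a maximal torus, and let
$\mathfrak g=\mathfrak u^-\oplus\mathfrak t^\C\oplus\mathfrak u$ be the
decomposition given by a choice of positive roots. Put $U=\exp\mathfrak u$. By the
Iwasawa decomposition \cite[Chapters~VI and~VII]{Kn}, the map
$(\kappa,t,v)\mapsto\kappa\,e^{it}v$ is an analytic diffeomorphism
$K\times\mathfrak t\times U\to G$. Since $e^t\in K$ for $t\in\mathfrak t$, so is
the map $(\kappa,t,v)\mapsto\kappa\,e^{(1+i)t}v$. Therefore
\[
H=\{e^{(1+i)t}v:t\in\mathfrak t,\ v\in U\},
\]
which is a subgroup because $e^{(1+i)t}$ normalizes $U$, is closed, and $K$ acts
simply transitively on $B=G/H$. In particular, $B$ is analytically diffeomorphic
to $K$.

It remains to check condition (3). The isotropy algebra at $\kappa H$,
$\kappa\in K$, is ${\rm Ad}_\kappa\mathfrak h$, where
$\mathfrak h=(1+i)\mathfrak t\oplus\mathfrak u$. As $\p$ is ${\rm Ad}_K$-invariant
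and $\dim\p=\dim B$, it suffices to show that $\p\cap\mathfrak h=0$. The
conjugation of $\mathfrak g$ with respect to $\mathfrak k$ is $-1$ on $\p$,
preserves $\mathfrak t^\C$, and exchanges $\mathfrak u$ with $\mathfrak u^-$. So if
$(1+i)t+\nu\in\p$, with $t\in\mathfrak t$ and $\nu\in\mathfrak u$, then $\nu=0$ and
$(1-i)t=-(1+i)t$. Hence $t=0$.
\end{proof}

\begin{rem}
For $K={\rm SU}(2)$, the space $B$ is the quotient of $\C^2\setminus\{0\}$ by the
spiral $\{e^{(1+i)s}:s\in\R\}$. Identifying it with the unit sphere $S^3$, the
frame is $X_k(z)=kz-(1+i)\langle kz,z\rangle z$, where $k$ runs through the
traceless Hermitian $2\times2$ matrices.
\end{rem}

\section{Applications: Failure of the Cartan--Hadamard Theorem}\label{sec:appl}

\subsection{Closed complete manifolds without conjugate points}\label{sub:closed}

We can now prove our main result.

\begin{thm}\label{thm:closed}
The following closed manifolds carry real analytic, geodesically complete
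semi-Riemannian metrics without conjugate points:
\begin{enumerate}
\item $K\times T^n$, for every compact connected Lie group $K$ of dimension
$n\ge1$, in signature $(n,n)$;
\item $S^n\times T^{n+2}$, for every $n\ge1$, in signature $(n+1,n+1)$.
\end{enumerate}
In the second case the metric is $2\langle\dd u+u\,\dd y,\dd w\rangle$, and it is
not geodesically connected.
\end{thm}

\begin{proof}
Let $B=K$ with the frame of Proposition~\ref{thm:K}, or $B=S^n\times\R/\Z$ with the
frame \eqref{eq:sphere}. In both cases the frame is analytic, complete and without
conjugate points. Take the extension of type (b) given by the trivial bundle
$B\times T^{\dim B}$ with the trivial connection, and apply
Proposition~\ref{thm:lift}. In the second case, by Proposition~\ref{thm:cone}, no
geodesic joins a point over $u$ to a point over $-u$.
\end{proof}

\begin{cor}\label{thm:signatures}
Let $p,q\ge2$. The torus $T^{p+q}$ has a complete metric of signature $(p,q)$
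without conjugate points that is not geodesically connected. In particular, its
exponential maps are not coverings, and it is not flat.

If $p,q\ge3$, then $\M=S^2\times T^{p+q-2}$ has a complete metric of signature
$(p,q)$ without conjugate points. Its universal covering is not contractible, and
the Morse inequalities with respect to the Maslov index fail for every pair of
points.
\end{cor}

\begin{proof}
Multiply the examples $n=1$ and $n=2$ in Theorem~\ref{thm:closed}(2) by a flat
torus of the appropriate signature. Geodesics and Jacobi fields of a product split,
so completeness and the absence of conjugate points are preserved. Every
exponential map misses the points over an antipode, whereas the exponential maps of
a complete flat manifold are surjective. In the second case
$H_1(\Omega\M;\R)\ne0$, because $H_1(\Omega S^2;\R)=\R$, while every geodesic has
Maslov index zero.
\end{proof}

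The fundamental group of a closed Riemannian manifold without conjugate points is
torsion free. The example ${\rm SO}(3)\times T^3$ shows that this also fails for
complete indefinite metrics.

\subsection{Arbitrary homotopy type}\label{sub:open}

The connection of the frame \eqref{eq:sphere} has an analogue over every Riemannian
manifold, although the frame itself does not.

\begin{thm}\label{thm:open}
Let $N$ be a closed manifold of dimension $n\ge1$. Then $T^*(N\times\R)$ carries a
geodesically complete metric of signature $(n+1,n+1)$ without conjugate points, in
which two points are joined by at most one geodesic.
\end{thm}

\begin{proof}
Choose a Riemannian metric $h$ on $N$ with injectivity radius at least $\pi$. Let
$D$ be the Levi--Civita connection of the product metric
$\langle\cdot,\cdot\rangle=h+\dd y^2$ on $B=N\times\R$, and let $V=\partial_y$.
Define a torsion free connection on $B$ by
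\[
\nabla_XY=D_XY-\langle X,Y\rangle V
+\tfrac12\big(\langle X,V\rangle Y+\langle Y,V\rangle X\big).
\]
A curve $(\sigma,y)$ is a geodesic of $\nabla$ if and only if
\begin{equation}\label{eq:friction}
D_{\sigma'}\sigma'=-y'\sigma',\qquad y''=|\sigma'|^2 .
\end{equation}
The speed $|\sigma'|^2+(y')^2$ is constant along solutions, so $\nabla$ is complete.
By the first equation, $\sigma$ is a reparameterized geodesic of $h$. If its initial
velocity is $v\in T_pN$ and $y'(0)=c$, then its arc length $\vartheta(t)$ is
determined by
\[
\vartheta''=-y'\vartheta',\qquad y''=(\vartheta')^2,\qquad
\vartheta(0)=0,\quad\vartheta'(0)=|v|,\quad y'(0)=c .
\]
These equations do not involve $N$. Hence
\begin{equation}\label{eq:factor}
\exp^\nabla_{(p,y_0)}(v,c)=\big(\exp^h_p\Theta(v,c),\ y_0+Y(v,c)\big),
\end{equation}
where $\Theta(v,c)=\vartheta(1)\,v/|v|$ (zero if $v=0$) and $Y(v,c)=y(1)-y(0)$. The
map $(\Theta,Y)$ depends only on the Euclidean structure of $T_pN$.

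We may therefore study $(\Theta,Y)$ when $N$ is the unit sphere $S^n$. An integral
curve of \eqref{eq:sphere} satisfies $y''=\langle k,u'\rangle=|u'|^2$, and the
tangential part of $u''$ is $-y'u'$. So in this case $\nabla$ is the connection of
the frame \eqref{eq:sphere}. By Proposition~\ref{thm:cone} its geodesics never
reach the antipode, whence $|\Theta|<\pi$. Since $\exp^h_p$ is a diffeomorphism on
the open ball of radius $\pi$, the same proposition and \eqref{eq:factor} show that
$(\Theta,Y)$ is an injective local diffeomorphism.

Returning to a general $N$, formula \eqref{eq:factor} and the choice of $h$ imply
that all the exponential maps of $\nabla$ are injective local diffeomorphisms. The
conclusion follows from Proposition~\ref{thm:lift}, applied to the extension of
type (a).
\end{proof}

\begin{rem}
For $N=S^n$, $n\ge2$, this manifold is the universal covering of the example in
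Theorem~\ref{thm:closed}(2). So even the universal covering of a closed complete
manifold can be non contractible and have at most one geodesic between any two
points.
\end{rem}

\subsection{Arbitrary fundamental group}\label{sub:pi1}

For $n=1$, Proposition~\ref{thm:cone} confines every geodesic to a strip. This
allows us to plant the frame inside an arbitrary manifold.

\begin{thm}\label{thm:groups}
For every finitely presented group $\Gamma$ there is a closed, geodesically
complete manifold $(\M,g)$ of signature $(8,8)$, with $\pi_1(\M)\cong\Gamma$, such
that:
\begin{enumerate}
\item every geodesic with non conjugate endpoints has Maslov index zero;
\item the set of poles has non empty interior.
\end{enumerate}
\end{thm}

\begin{proof}
We first construct the manifold. Let $N_0$ be the boundary of a regular
neighborhood in $\R^5$ of a finite $2$-complex with fundamental group $\Gamma$. It
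is a closed, stably parallelizable $4$-manifold, and $\pi_1(N_0)\cong\Gamma$. The
same is true of the connected sum $N$ of $N_0$ with twelve copies of
$S^2\times S^2$. Let $S_j$ be a factor of the $j$-th copy, and choose
$e_1,\dots,e_{12}\in H^2(N;\Z)$ with $e_i([S_j])=\delta_{ij}$.

Let $B\to N$ be the principal $T^4$-bundle with Euler classes $e_1,\dots,e_4$. Let
$\M\to B$ be the principal $T^8$-bundle whose Euler classes are the pull-backs of
$e_5,\dots,e_{12}$. Then $\M$ is a $T^{12}$-bundle over $N$, and the boundary map
$\pi_2(N)\to\pi_1(T^{12})$ is surjective. Hence $\pi_1(\M)\cong\Gamma$.

Next we construct a frame on $B$. The $T^4$-invariant vector fields on $B$ are the
sections of a vector bundle over $N$ isomorphic to $TN\oplus\R^4$. This bundle is
stably trivial and its rank exceeds $\dim N$, so it is trivial. Thus $B$ has an
invariant frame $Z$.

Over a coordinate domain $\R^4\subset N$, write $B=\R^4\times T^4$, with
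coordinates $(x_j,y_j)$, $j=1,\dots,4$. Consider there the frame $X^0$ formed by
the eight fields
\[
-\sin x_j\,\partial_{x_j}+\cos x_j\,\partial_{y_j},\qquad
\cos x_j\,\partial_{x_j}+\sin x_j\,\partial_{y_j}.
\]
It is the product of four copies of the frame \eqref{eq:sphere} for $n=1$, lifted
from the circle to the line. We have $Z=X^0F$ for a smooth map
$F:\R^4\to{\rm GL}(8,\R)$. After changing the sign of one field of $Z$, we may
assume that $\det F>0$. The group ${\rm GL}_+(8,\R)$ is connected and the cube
$Q=[-2\pi,2\pi]^4$ is contractible. So $F$ can be modified on a compact set to be
the identity near $Q$. We obtain a global frame $X$ of $B$ that equals $X^0$ over a
neighborhood of $Q$.

Let $g$ be an extension of type (b) of this frame, for any connection on
$\M\to B$. It is complete because $B$ is closed, and (1) is
Proposition~\ref{thm:maslov}. By Proposition~\ref{thm:cone}, along every geodesic
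of $X^0$ we have $|x_j(t)-x_j(0)|<\pi$ for all $j$ and $t$. A geodesic of $X$ that
starts over $(-\pi,\pi)^4$ therefore stays over $Q$, and is a geodesic of $X^0$.
Since $X^0$ has no conjugate points, all points of $B$ over $(-\pi,\pi)^4$ are
poles. Now (2) follows from Proposition~\ref{thm:lift}.
\end{proof}

\begin{cor}
There is a closed, simply connected, geodesically complete semi-Riemannian manifold
that has poles, and in which the Morse inequalities with respect to the Maslov
index fail for every pair of non conjugate points.
\end{cor}

\begin{proof}
Take $\Gamma$ trivial. If $\pi_j(\M)$ is the first non zero homotopy group of $\M$,
then $j\ge2$, and $H_{j-1}(\Omega\M;\Z)\ne0$ by the Hurewicz theorem. So
$\Omega\M$ has a non zero Betti number in positive degree over some field, but no
geodesic has positive Maslov index.
\end{proof}

\section{The Lorentzian Case}\label{sec:lorentz}

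Along a causal Lorentzian geodesic the Maslov index equals the geometric index
\cite[Corollary~5.1.3]{MPT}, so no cancellation is possible. We use a different
mechanism: the geodesics end before they can see the topology.

\subsection{A closed three-manifold with short timelike geodesics}\label{sub:sol}

Consider on $\R^3$ the Lorentzian metric
\[
g_\Sigma=\dd x^2+e^{2x}\dd y^2-e^{-2x}\dd z^2 .
\]
It is preserved by translations in $(y,z)$ and by the maps
$(x,y,z)\mapsto(x+\tau,e^{-\tau}y,e^\tau z)$. Take $e^\tau=(3+\sqrt5)/2$. Then
$\operatorname{diag}(e^{-\tau},e^\tau)$ is conjugate to
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so it preserves a
lattice of $\R^2$. The quotient of $\R^3$ by the group generated by this lattice and
this map is a closed Lorentzian manifold $(\Sigma,g_\Sigma)$, a torus bundle over
the circle.

\begin{lem}\label{thm:sol}
Let $\beta:[a,b]\to\Sigma$ be a causal geodesic, with
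$g_\Sigma(\beta',\beta')=-m^2$ and $m\ge0$. Then $m(b-a)<\pi$, and $b$ is not
conjugate to $a$.
\end{lem}

\begin{proof}
We work in $\R^3$. The Hessian of $x$ is
$\frac12\partial_xg_\Sigma=e^{2x}\dd y^2+e^{-2x}\dd z^2$. So the positive function
$f=e^{-x}$ satisfies
\[
\operatorname{Hess}f=f\,\big(g_\Sigma-2e^{2x}\dd y^2\big),
\]
and $f''+m^2f\le0$ along $\beta$. If $m(b-a)\ge\pi$, integration by parts gives
\[
0\ge\int_a^{a+\pi/m}(f''+m^2f)\sin\big(m(t-a)\big)\,\dd t
=m\big(f(a)+f(a+\pi/m)\big)>0,
\]
which is absurd.

In the orthonormal frame $E_1=\partial_x$, $E_2=e^{-x}\partial_y$,
$E_3=e^x\partial_z$, the curvature operator of this doubly warped metric is
diagonal, with sectional curvatures $K_{12}=K_{13}=-1$ and $K_{23}=1$. For
orthogonal vectors $v$ and $w$, this gives
\begin{equation}\label{eq:curv}
\begin{split}
g_\Sigma\big(\Rc(w,v)v,w\big)
&=-g_\Sigma(v,v)\,g_\Sigma(w,w)-2(v_2w_3-v_3w_2)^2\\
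&\le-g_\Sigma(v,v)\,g_\Sigma(w,w).
\end{split}
\end{equation}
Let $J$ be a Jacobi field vanishing at $a$ and $b$. Then $J$ and $J'$ are orthogonal
to $\beta'$, and by \eqref{eq:curv}
\[
0=\int_a^b\Big[g_\Sigma(J',J')-g_\Sigma\big(\Rc(J,\beta')\beta',J\big)\Big]\dd t
\ge\int_a^b\Big[g_\Sigma(J',J')-m^2g_\Sigma(J,J)\Big]\dd t .
\]
If $m>0$, the metric is positive definite on $(\beta')^\perp$. Since $m(b-a)<\pi$,
Wirtinger's inequality gives $J=0$. If $m=0$, the metric is positive semidefinite on
$(\beta')^\perp$, with kernel $\R\beta'$. Then $J'$, and hence $J$, is a multiple of
$\beta'$. The coefficient of $J$ is an affine function vanishing twice, so again
$J=0$.
\end{proof}

\subsection{Absence of causal conjugate points}\label{sub:causal}

\begin{thm}\label{thm:lorentz}
For every closed manifold $N$, the closed manifold $\Sigma\times N$ carries a
Lorentzian metric with no conjugate points along timelike or lightlike geodesics.
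\end{thm}

\begin{proof}
Take $g=g_\Sigma+h$, where $h$ is a Riemannian metric on $N$ with injectivity
radius at least $\pi$. Let $(\beta,\sigma):[a,b]\to\Sigma\times N$ be a causal
geodesic. Then $\beta$ is a causal geodesic, and
\[
h(\sigma',\sigma')\le-g_\Sigma(\beta',\beta')=m^2 .
\]
By Lemma~\ref{thm:sol}, $b$ is not conjugate to $a$ along $\beta$, and $\sigma$ has
length at most $m(b-a)<\pi$. So $b$ is not conjugate to $a$ along $\sigma$ either.
The Jacobi fields of a product split, and we are done.
\end{proof}

\subsection{Some remarks on the remaining cases}\label{sub:final}

Two problems are left open by our constructions.

The examples of Theorem~\ref{thm:closed} have infinite fundamental group. An
extension of type (b) is simply connected only if $B$ is simply connected and
$b_2(B)\ge\dim B$, which does not happen for the frames of
Section~\ref{sec:frames}. We do not know whether a closed simply connected manifold
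can have no conjugate points at all.

All our complete examples have signature $(p,q)$ with $p,q\ge2$. The metrics of
Theorem~\ref{thm:lorentz} are timelike incomplete, and they have spacelike conjugate
points whenever $N$ is not aspherical. We do not know whether the Cartan--Hadamard
theorem holds for geodesically complete Lorentzian manifolds. By
Corollary~\ref{thm:signatures}, a proof would have to use in an essential way that
the metric has index one.

\end{document}
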